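\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}

\title[The exponential term in subgroup growth]{The exponential term in the subgroup growth of right-angled Coxeter groups and graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every right-angled Coxeter group which is not virtually abelian has $(n!)^{\gamma-1}\lambda^{n+o(n)}$ subgroups of index $n$, where $\gamma$ is the graph invariant of Baik, Petri and Raimbault and $\lambda\ge1$ is a constant. The same holds for graph products of finite and infinite cyclic groups. We give a formula for $\lambda$ under a condition which excludes certain dihedral subgroups, and show that this condition cannot be removed. The constant equals $1$ for right-angled Artin groups, but it is unbounded among right-angled Coxeter groups.
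\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgroup growth}

Let $\Gamma$ be a finitely generated group. We write $s_n(\Gamma)$ for the number of its subgroups of index $n$, $h_n(\Gamma)$ for the number of its actions on $[n]=\{1,\dots,n\}$, and $t_n(\Gamma)=(n-1)!\,s_n(\Gamma)$ for the number of transitive ones. The standard reference on these sequences is \cite{LS}.

Asymptotic formulas for $s_n$ are known for free groups, for free products of finite groups \cite{Mul1}, for surface groups \cite{MP} and for free products of virtually cyclic right-angled Coxeter groups \cite{BPR2}. In each case $s_n$ is a power of $n!$ times a subexponential factor. For virtually free groups, J.-C.~Schlage-Puchta \cite{SP} showed that the exponent of $n!$ is rational.

H.~Baik, B.~Petri and J.~Raimbault \cite{BPR1} proved that the right-angled Artin group of a graph with independence number $\alpha$ satisfies
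\[
s_n=(n!)^{\alpha-1}e^{O(n\log\log n)}.
\]
For right-angled Coxeter groups they conjectured that $\log s_n/(n\log n)$ tends to $\gamma-1$, with $\gamma$ as defined below, and they proved this for a class of graphs built from trees. We study the next term of $\log s_n$, the one of order $n$, for all graphs.

\subsection{Graph products}

Let $\cG$ be a finite simple graph with vertex set $V$. We denote by $\lk(v)$ the set of neighbours of $v$ and put $\st(v)=\lk(v)\cup\{v\}$. Each vertex $v$ carries a nontrivial group $G_v$, which is \emph{finite or infinite cyclic}; we call $v$ finite or infinite accordingly. The \emph{graph product} $\Gamma$ is the quotient of the free product of the $G_v$ in which adjacent vertex groups commute. Taking every $G_v$ to be $\ZZ$ or every $G_v$ to be $\ZZ/2$ gives the right-angled Artin or Coxeter group. For $B\subset V$ let $\Gamma_B=\langle G_v:v\in B\rangle$. This is a retract of $\Gamma$. With the convention $1/\infty=0$ we put
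\[
q_v=|G_v|,\qquad a_v=1-1/q_v,\qquad \omega(B)=1/|\Gamma_B|.
\]

A set $B$ is \emph{admissible} if its infinite vertices have no neighbour in $B$. A \emph{clique collection} is an admissible set $C$ whose connected components, called its \emph{blocks}, are cliques. We put $w(K)=1-\omega(K)$ for a block $K$, and
\[
w(C)=\sum_{K\text{ block of }C}w(K),\qquad \gamma=\max_C w(C).
\]
A collection attaining the maximum is \emph{optimal}. For Artin groups $\gamma=\alpha$, and for Coxeter groups $\gamma$ is the invariant of \cite{BPR1}. If $\gamma\le1$, then nonadjacent vertices have groups of order $2$ and no vertex has two non-neighbours, so $\Gamma$ is virtually abelian.

\begin{main}\label{A}
Let $\Gamma$ be a graph product of finite and infinite cyclic groups which is not virtually abelian. There is a constant $\lambda\in[1,\infty)$ such that
\[
s_n(\Gamma)=(n!)^{\gamma-1}\lambda^{n+o(n)}\qquad\text{and}\qquad h_n(\Gamma)=(n!)^{\gamma}\lambda^{n+o(n)}.
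\]
\end{main}

The leading term is the one found in \cite{BPR1} for Artin groups and predicted there for Coxeter groups.

\subsection{The constant $\lambda$}

Let $\mu$ be a probability measure on the optimal clique collections. We write $\Ent(\mu)$ for its Shannon entropy and $\mu_K$ for the probability that $K$ is a block. Define
\[
\Phi(\mu)=\Ent(\mu)+\sum_Kw(K)\,\mu_K\log\mu_K,\qquad \lambda_0=\max_\mu e^{\Phi(\mu)}.
\]
Point masses show that $\lambda_0\ge1$. Maximising $\Ent(\mu)+\sum_K w(K)\mu_K\log p_K$ first in $p$ or first in $\mu$, by Gibbs' inequality, we also get
\begin{equation}\label{dual}
\lambda_0=\max\Big\{\sum_{C\text{ optimal}}\ \prod_{K\text{ block of }C}p_K^{w(K)}\ :\ p_K\ge0,\ \sum_Kw(K)p_K=\gamma\Big\}.
\end{equation}
In particular $\lambda_0$ is algebraic.

\begin{main}\label{B}
In Theorem \ref{A} we have $\lambda\ge\lambda_0$. Equality holds under the following condition:
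\begin{enumerate}
\item[$(*)$] there is no optimal $C$ and no vertex $v$ such that $C\cap\lk(v)$ consists of exactly two vertices, nonadjacent and with groups of order $2$.
\end{enumerate}
For right-angled Artin groups $\lambda=1$.
\end{main}

Condition $(*)$ is automatic when no vertex group has order $2$. Coxeter groups behave quite differently from Artin groups.

\begin{main}\label{C}
There is a right-angled Coxeter group on nine generators with $\lambda\ge2/\sqrt3$, and there are word-hyperbolic ones with $\lambda$ arbitrarily large. There are also right-angled Coxeter groups with $\lambda>\lambda_0$.
\end{main}

Thus the subgroups pulled back from the free products $\Gamma_C$, which give the lower bound in \cite{BPR1}, can form an exponentially small fraction of all subgroups of index $n$. We do not obtain a closed formula for $\lambda$ when $(*)$ fails, nor an asymptotic equivalent for $s_n$.

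\subsubsection{The lower bound}
We let different points of $[n]$ use different optimal collections. The first term of $\Phi$ counts the choices this creates. The second is the price for letting each block act on only part of $[n]$.

\subsubsection{The upper bound}
As in \cite{BPR1}, we use the fact that $G_v$ has few ways to act on large orbits of $\Gamma_{\lk(v)}$. We choose an action at random, with a small penalty for every point moved by a vertex group. The penalty makes $G_v$ trivial on the large orbits, and randomness makes the small ones resemble finite CAT(0) cube complexes. Counting their corners reduces the bound to an inequality about $\cG$.

\subsubsection{Existence of the limit}
We encode an action by an action of a free product, its \emph{skeleton}. This is close to the way Chen, Poulin, Tao and Tserunyan \cite{CPTT} find trees in median graphs with finite hyperplanes. Skeletons with given local statistics can be counted exactly in every degree, as in the work of Bowen \cite{Bow} and Bordenave--Caputo \cite{BC}. The difficulty is to turn them back into actions of $\Gamma$. Each lost choice costs a factor $n$, so only $o(n/\log n)$ may be lost.

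\subsection{Layout of the paper}
Section \ref{examples} contains the lower bound and the examples for Theorem \ref{C}. Section \ref{walls} reduces the count to \emph{tame} actions, and Section \ref{upper} bounds their number. Section \ref{limit} proves Theorem \ref{A} for $h_n$, and Section \ref{transitive} passes to $s_n$. The appendix contains a structural lemma. Throughout, $r=|V|$, $h_n=h_n(\Gamma)$, and implied constants may depend on $\cG$ and the $G_v$.

\section{Examples}\label{examples}

\subsection{Mixing clique collections}
If $q$ divides $m$, a group of order $q$ has $\phi_q(m)=m!/((m/q)!\,q^{m/q})$ free actions on $m$ points. We have $\phi_q(m)\le m^{q-1}\phi_q(m-q)$, and Stirling's formula gives
\begin{equation}\label{free}
1\le \phi_q(m)\big/(m/e)^{(1-1/q)m}\le O_q(1).
\end{equation}

\begin{prp}\label{lower}
We have $h_n\ge(n!)^\gamma\lambda_0^{n}e^{-o(n)}$.
\end{prp}

\begin{proof}
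Let $\mu$ maximise $\Phi$. Give the label $C$ to $\mu(C)n+O(1)$ points, this number being a multiple of twice the product of the finite $q_v$. The $O(1)$ remaining points will be fixed. There are $e^{n\Ent(\mu)+o(n)}$ ways to do this.

Let $X_K$ be the set of points whose label has $K$ as a block. Let $\Gamma_K$ act on $X_K$, freely if it is finite and as a single cycle otherwise. If $u$ and $v$ are equal or adjacent, the sets $X_K$ with $K\cap\{u,v\}\ne\emptyset$ are pairwise disjoint. So these actions combine into an action of $\Gamma$, which determines the labels. By \eqref{free} there are
\[
e^{o(n)}\prod_K(\mu_Kn/e)^{w(K)\mu_Kn}
\]
choices for each labelling, and $\sum_Kw(K)\mu_K=\gamma$.
\end{proof}

\subsection{Artin groups}
Here the sum in \eqref{dual} is $\sum_I\prod_{v\in I}p_v$, over the maximum independent sets $I$. We argue as Motzkin and Straus do in \cite{MS}. If $u,v$ are adjacent, the sum is affine on the segments where $p_u+p_v$ and all other variables are constant. So some maximiser is supported on an independent set, and $\lambda_0=1$ by the inequality of arithmetic and geometric means.

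In the rest of this section every $G_v$ is $\ZZ/2$.

\subsection{Line graphs}\label{line}
Let $\cG$ be the line graph of a bipartite graph $\mathcal H$. A clique collection is a family of vertex-disjoint stars in $\mathcal H$. A star with $k$ edges has weight $1-2^{-k}\le(k+1)/4$, with equality exactly for $k=1,2$. Hence, if the vertices of $\mathcal H$ can be partitioned into paths with one or two edges, these partitions are the optimal collections.

Suppose that $\mathcal H$ is $d$-regular, with $2m$ vertices and $P$ perfect matchings. Taking $p_K=1/d$ on single edges in \eqref{dual} gives $\lambda_0\ge Pd^{-m/2}$. For $K_{3,3}$ this bound is $2/\sqrt3$. In general $P\ge(d/e)^m$ by the Egorychev--Falikman theorem \cite{Ego}, so $\lambda_0\ge(\sqrt d/e)^m$. If $\mathcal H$ is the incidence graph of a projective plane, then $\cG$ has no induced square and $\Gamma$ is word-hyperbolic \cite{Mou}. This proves the first sentence of Theorem \ref{C}.

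\subsection{An exact value}
Take $m$ disjoint triangles $\{u_i,v_i,v_i'\}$ and join all the $u_i$ to each other. There are $m$ optimal collections, each made of one triangle and the other $m-1$ edges $\{v_i,v_i'\}$. Condition $(*)$ holds, and $\Phi(\mu)=\sum_i\psi(\mu_i)$, where
\[
\psi(y)=-\tfrac18y\log y+\tfrac34(1-y)\log(1-y).
\]
As $\Phi=\frac18\Ent+O(1)$ uniformly in $m$, a maximiser has $\max_i\mu_i\to0$ when $m\to\infty$. Since $\psi$ is concave on $[0,1/7]$, Theorem \ref{B} gives, for all large $m$,
\[
\lambda=m^{1/8}(1-1/m)^{3(m-1)/4}.
\]

\subsection{A group with $\lambda>\lambda_0$}
Let $\mathcal H$ be the rooted tree in which the root has five children, each of these has $m$ children, and each of those has one child. Call the edges on the three levels $z_t$, $u_{it}$ and $v_{it}$, where $t\le5$ and $i\le m$. Let $\cG$ be the line graph. By \ref{line}, an optimal collection consists of a block $J$ containing one or two of the $z_t$, one block $\{u_{it},v_{it}\}$ for each $z_t\notin J$, and the other $v_{it}$ as singletons. The uniform measure on the collections with $|J|=1$ gives
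\begin{equation}\label{test}
\max\Phi\ge\log m-2+\tfrac12\log5+3\log\tfrac45>\log m-1.9.
\end{equation}

Let $\mu$ be a maximiser and let $y_{it}$ be the probability of the block $\{u_{it},v_{it}\}$. Subadditivity of entropy and the bound $\log(1-y)\le-y$ give
\[
\Phi(\mu)\le\Ent(J)+\tfrac14\sum y_{it}\log(1/y_{it})-\tfrac12\sum y_{it}(1-y_{it}),\qquad \sum y_{it}=4-\mu(|J|=2).
\]
Comparing with \eqref{test}, we see that $\mu(|J|=2)$ and $\max y_{it}$ tend to $0$ as $m\to\infty$. Choose $t$ with $\mu(J=\{z_t\})>0$. Suppose that $y_{it}=0$ for all $i$. Then $z_t\in J$ almost surely, so $\Ent(J)\to0$. Moreover at most $4m$ of the $y$'s are nonzero, so $\Phi(\mu)\le\log m-2+o(1)$. This contradicts \eqref{test}.

Fix a large $m$. We have found vertices $z=z_t$, $u=u_{it}$, $v=v_{it}$ with $\mu_{\{u,v\}}>0$, and a collection $C_0$ with $\mu(C_0)>0$ which has $\{v\}$ and $\{z\}$ as blocks. The only neighbours of $u$ in $C_0$ are $v$ and $z$.

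We modify the proof of Proposition \ref{lower}. A \emph{ladder} consists of two disjoint paths on four points, both with edges labelled $v,z,v$, which $u$ exchanges point by point. After choosing the labels, select $\delta n$ disjoint ladders whose four outer points lie in $X_{\{u,v\}}$ and whose four inner points have label $C_0$. For small $\delta$ there are at least $(bn)^{8\delta n}/(\delta n)!$ ways to do so, where $b>0$ depends only on $\mu$. Remove the outer points from $X_{\{u,v\}}$ and the inner points from $X_{\{v\}}$ and $X_{\{z\}}$, and continue as before.

No other neighbour of $u$ or $v$ moves a point of a ladder, and no other neighbour of $z$ moves an inner point. So we obtain an action of $\Gamma$, and it determines the labels and the ladders. The number of free actions has dropped by a factor of at most $n^{(3+2+2)\delta n}$. In total we gain a factor of at least $(b^8/\delta)^{\delta n}$, which is exponentially large if $\delta<b^8$. Hence $\lambda>\lambda_0$, which completes the proof of Theorem \ref{C}.

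\section{Reduction to tame actions}\label{walls}

\subsection{Walls}
Let $\rho$ be an action of $\Gamma$ on $[n]$. The \emph{active set} $A(x)=A_\rho(x)$ is the set of $v$ such that $G_v$ moves $x$. A \emph{wall} with label $v$, or $v$-wall, is a $\Gamma_{\st(v)}$-orbit on which $G_v$ acts nontrivially; then $G_v$ moves each of its points. The $\Gamma_{\lk(v)}$-orbits in a $v$-wall are its \emph{sheets}, and $G_v$ permutes them transitively. The \emph{type} of a sheet is its isomorphism class as a $\Gamma_{\lk(v)}$-set.

Making $G_v$ trivial on a $v$-wall $H$ gives a new action $\rho\setminus H$; we say that $H$ is \emph{deleted}. More generally, an action of $\Gamma$ is a \emph{subaction} of $\rho$ if each $G_v$ acts on each of its $\rho$-orbits either trivially or as in $\rho$. Let $d$ bound the number of generators of the $G_v$. An element of $G_v$ is determined on a sheet by the image of one point. So there are at most $n^{(d+1)m}$ ways to undo a deletion of $v$-walls having $m$ sheets in total.

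We call $\rho$ \emph{tame} if:
\begin{enumerate}
\item[(T1)] every $A(x)$ is admissible;
\item[(T2)] every wall with finite label $v$ has $q_v$ sheets;
\item[(T3)] if $\rho'$ is a subaction, $u\in V$, and $P$ is a $\Gamma_{\lk(u)}$-orbit of $\rho'$ contained in a $u$-wall of $\rho$, then $\sum_{x\in P}\omega(A_{\rho'}(x)\cap\lk(u))\ge1$.
\end{enumerate}
Subactions of tame actions are tame. Put $L=(\log n)^2$.

\begin{prp}\label{tame}
There are at least $h_ne^{-o(n)}$ tame actions on $[n]$ in which all sheets have at most $L$ points.
\end{prp}

\subsection{A penalised random action}
Let $\eps=(\log n)^{-1/3}$ and choose $\rho$ with probability proportional to $\exp(-\eps\sum_x|A(x)|)$. An event of probability at least $1/2$ contains at least $\frac12e^{-\eps rn}h_n$ actions. We call a quantity \emph{negligible} if it is $O(n/L^k)$ for every fixed $k$.

\begin{lem}\label{types}
With probability $1-O(1/n)$ all sheets have at most $L$ points. The number $\nu$ of types of sheets has negligible expectation.
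\end{lem}

\begin{proof}
Condition on the actions of all $G_u$ with $u\ne v$. Let $O$ be a $\Gamma_{\lk(v)}$-orbit with $k$ points whose type occurs $m$ times among these orbits. Exploring one sheet after another shows that there are at most $(mk)^{dq}$ possibilities for a wall with $q$ sheets containing $O$, together with the action on it. Deleting it multiplies the probability by $e^{\eps kq}$. So $O$ is a sheet with probability at most
\[
\sum_{q\ge1}\big((mk)^de^{-\eps k}\big)^q.
\]
For large $n$ this is at most $2e^{-\eps k/2}$ if $k>L$, which proves the first claim. The same bound holds if $k\ge(\log n)^{2/3}$ and $m\le m_0=\exp((\log n)^{1/4})$. There are only $n^{o(1)}$ types with $k<(\log n)^{2/3}$, and at most $n/m_0$ types with $m>m_0$.
\end{proof}

In the next two proofs we may therefore ignore sheets with more than $L$ points.

\begin{lem}\label{regular}
The expected number of walls with infinite label is negligible. So is the expected number of walls with a finite label $v$ and fewer than $q_v$ sheets.
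\end{lem}

\begin{proof}
Condition on the $G_u$ with $u\neq v$ and on the support of $G_v$. The action of $G_v$ is then uniformly distributed. Consider a type $O$ with $m$ sheets. We show that it accounts for at most $L^{O(1)}\sqrt m$ of the walls in question on average. The sum over types is then at most $L^{O(1)}\sqrt{n\nu}$, which has negligible expectation.

If $G_v=\ZZ$, its generator is uniform among the elements of $\Aut(O)\wr\mathfrak S_m$ without fixed points. For $m\ge2$ these form at least a third of the group, so the expected number of cycles on the sheets is $O(\log m)$.

If $v$ is finite, let $q$ be a proper divisor of $q_v$ and let $\ell$ be the number of walls with $q$ sheets of type $O$. Given $q_v$ such walls, regroup their sheets by a fixed rule into $q$ walls with $q_v$ sheets each. This can be undone in at most $m^qL^{O(1)}$ ways. Hence $\mathbb E\binom{\ell}{q_v}\le m^qL^{O(1)}$, and by convexity $\mathbb E\,\ell\le L^{O(1)}m^{q/q_v}\le L^{O(1)}\sqrt m$.
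\end{proof}

A \emph{chain} in an action is a sequence of at most three sets, each an orbit of some $\Gamma_B$ with at most $L^2$ points, in which consecutive sets intersect. A wall $H$ with finite label is \emph{pinched} if two of its sheets are joined by a chain of $\rho\setminus H$.

\begin{lem}\label{pinched}
The expected number of pinched walls is negligible.
\end{lem}

\begin{proof}
Fix a finite $v$ and mark each $v$-wall independently with probability $p=1/(6L^2)$. Let $U$ be the union of the marked walls and $\rho'$ the result of deleting them. Suppose that $H$ is pinched. Its chain meets at most $3L^2$ walls with label $v$. With probability at least $p/2$ the wall $H$ is marked and none of the others is, and then the chain is also a chain of $\rho'$.

Now condition on $\rho'$ and $U$. The law of the $G_v$-action on $U$ is invariant under automorphisms of the $\Gamma_{\lk(v)}$-set $U$. So if $U$ has $m$ sheets of some type, two given ones lie in the same wall with probability $O(1/m)$. Each sheet is joined to at most $L^{O(1)}$ others by chains of $\rho'$. Hence the expected number of joined pairs lying in a common marked wall is at most $L^{O(1)}\nu$. Multiplying by $2/p$ and applying Lemma \ref{types} finishes the proof.
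\end{proof}

\subsection{Counting corners}
Call a wall with finite label $v$ \emph{bad} if it is pinched or has fewer than $q_v$ sheets. Assume that $n$ is large and that all sheets of $\rho$ have at most $L$ points.

\begin{lem}\label{corners}
Let $S$ be a sheet of a $u$-wall, and suppose that $S$ meets no bad wall with label in $\lk(u)$. Let $\rho'$ be a subaction, $B\subset\lk(u)$ a set of finite vertices, and $P\subset S$ a $\Gamma_B$-orbit of $\rho'$. Then
\[
\sum_{x\in P}\omega(A_{\rho'}(x)\cap B)\ge1.
\]
\end{lem}

\begin{proof}
We use induction on $|B|$, and call the summand the \emph{charge} of $x$. Let $\mathcal W$ be the set of walls $H$ of $\rho$ whose label lies in $A_{\rho'}(x)\cap B$ for some $x\in H\cap P$. If $\mathcal W$ is empty, then $P$ is a point of charge $1$. Call two distinct walls of $\mathcal W$ \emph{parallel} if their labels are equal or nonadjacent.

Let $H\in\mathcal W$ and $x\in S$. The $\Gamma_{\lk(u)}$-orbit of $x$ under $\rho\setminus H$ meets $H$, since otherwise it would be all of $S$. As $H$ is not pinched, it meets exactly one sheet $\sigma_H(x)$ of $H$. A wall $H'$ parallel to $H$ is still a wall of $\rho\setminus H$, and has at most $L^2$ points. So $\sigma_H$ takes a single value $\sigma_H(H')$ on $H'\cap S$. Put
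\[
P(H,H')=\{x\in P:\sigma_H(x)\ne\sigma_H(H')\}.
\]
Neither $\sigma_H$ nor $\sigma_{H'}$ changes along a shortest path in $S$ from $x$ to $H\cup H'$. Hence $P(H,H')$ and $P(H',H)$ are disjoint.

Call a sheet $O$ of a $v$-wall $H\in\mathcal W$ \emph{extreme} if it is not of the form $\sigma_H(H')$. In that case $A_{\rho'}(x)\cap B\subset\st(v)$ on $O\cap P$. The points of $O\cap P$ with $v\in A_{\rho'}(x)$ form a nonempty union of $\Gamma_{B\cap\lk(v)}$-orbits of $\rho'$. By induction their total charge is at least $1/q_v$. If no two walls are parallel, all $q_v$ sheets of $H$ are extreme and we are done.

Otherwise it suffices to show that every inclusion-minimal set $P(H,H')$ has charge at least $1/2$. Let $O\ne\sigma_H(H')$ be a sheet of $H$. If $O=\sigma_H(H'')$, then
\[
P(H'',H)\subset P\setminus P(H,H'')\subset P(H,H').
\]
The first of these sets misses $O\cap P$ and the last contains it, which contradicts minimality. So $q_v-1$ sheets of $H$ are extreme, and $P(H,H')$ has charge at least $1-1/q_v\ge1/2$.
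\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
By the first three lemmas there are $h_ne^{-o(n)}$ actions $\rho$ in which all sheets have at most $L$ points, at most $n/L^2$ points lie in bad walls, and the infinite vertex groups have at most $n/L$ nontrivial orbits. For each $u\in V$ in turn, delete the $u$-walls of the current action which
\begin{enumerate}
\item lie in a $u$-wall of $\rho$ that is bad or meets a bad wall with label in $\lk(u)$, or
\item meet the current support of $G_v$ for some infinite $v\in\lk(u)$.
\end{enumerate}
Walls with label in $\lk(u)$ are $G_u$-invariant. So in (1) every sheet of the wall of $\rho$ meets a bad wall, and at most $n/L$ points are concerned. In (2) every deleted sheet contains a nontrivial orbit of $G_v$. Thus $O(n/L)$ sheets are deleted, and each result comes from at most $n^{O(n/L)}=e^{o(n)}$ actions. The result satisfies (T1) and (T2) by construction, and (T3) by (T1) and Lemma \ref{corners}.
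\end{proof}

\section{The upper bound}\label{upper}

\subsection{An inequality on the graph}
Given a total order $\prec$ on $V$, let $\lk^\prec(v)$ be the set of neighbours preceding $v$. For admissible $A$ put
\[
\kappa_\prec(A)=\sum_{v\in A}a_v\,\omega(A\cap\lk^\prec(v)).
\]
For a clique collection this is $w(A)$. We call $A$ \emph{tight} if it is admissible and $\kappa_\prec(A)=\gamma$ for every order. A point $x$ is tight if $A(x)$ is.

A set of finite vertices is \emph{elementary} if it is a join of single vertices and of nonadjacent pairs with groups of order $2$. An admissible set $A$ is \emph{flat} if $A\cap\lk(v)$ is elementary for all $v\in A$. Both properties pass to subsets.

\begin{lem}\label{kappa}
Let $A$ be admissible.
\begin{enumerate}
\item[(a)] For each order there is a clique collection $C\subset A$ with $\kappa_\prec(A)\le w(C)\le\gamma$.
\item[(b)] If $A$ is tight, it is flat.
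\item[(c)] If $A$ is flat, then $\kappa(A)=\kappa_\prec(A)$ is independent of the order. In particular $\kappa(A)-\kappa(A\setminus v)=a_v\,\omega(A\cap\lk(v))$ for $v\in A$.
\item[(d)] Under $(*)$, every tight set is an optimal clique collection.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi(B)=\sum_K\prod_{v\in K}(-a_v)$, summed over the cliques $K\subset B$, including the empty one. Both $\chi$ and $\omega$ are multiplicative under joins, so they agree on elementary sets. Grouping cliques by their last vertex shows that $\kappa_\prec(A)=1-\chi(A)$ whenever all the sets $A\cap\lk^\prec(v)$, $v\in A$, are elementary. This proves (c).

Let $A'$ be the set of $v\in A$ for which $A\cap\lk^\prec(v)$ is a clique. Then $\kappa_\prec(A)\le\kappa_\prec(A')$, and $\kappa_\prec=1-\chi$ on all subsets of $A'$. So for $v\in B\subset A'$ we have
\begin{equation}\label{remove}
\kappa_\prec(B\setminus v)-\kappa_\prec(B)=a_v\big(\kappa_\prec(B\cap\lk(v))-1\big).
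\end{equation}
A set of finite vertices which is not a clique has $\kappa_\prec\ge1$. Indeed, its longest initial segment $K$ which is a clique contributes $1-\omega(K)$, and the next vertex contributes at least $\frac12\cdot2\omega(K)$. We can therefore remove from $A'$, one at a time, vertices whose remaining neighbours do not form a clique, without decreasing $\kappa_\prec$. We end at a clique collection, which proves (a).

Suppose that $v\in A$ and $A\cap\lk(v)$ is not elementary. Then it contains a clique collection $B_0$ on two or three vertices with $w(B_0)>1$. Take an order which starts with $v$ and continues with $B_0$. These vertices lie in $A'$, and $\kappa_\prec(A'\cap\lk(v))>1$. By \eqref{remove} and (a) we get $\kappa_\prec(A)<\gamma$. This proves (b).

Finally let $A$ be tight and not a clique collection. By (c), removing from $A$ vertices whose remaining neighbours do not form a clique leads to an optimal collection $C$. If $v$ is the last vertex removed, then $C\cap\lk(v)$ is an elementary clique collection which is not a clique. So it is a pair as in $(*)$.
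\end{proof}

\subsection{Skeletons}
A \emph{skeleton} $\tau$ on $[n]$ consists of a label $A(x)\subset V$ for each point and, for each finite $v$, an action $\tau_v$ of $G_v$ which is free on its support. No commutation is required. Let $n_v$ be the size of that support if $v$ is finite, and the number of labels containing $v$ otherwise. The \emph{cost} and the \emph{mass} of $\tau$ are
\[
c(\tau)=\sum_va_vn_v,\qquad W(\tau)=n^{-c(\tau)}\prod_{v\text{ infinite}}n_v!.
\]
Choosing the labels and supports first, we see that the total mass of all skeletons is at most $4^{rn}$.

Fix an order. The \emph{$v$-pieces} of an action $\rho$ are the $\Gamma_{\lk^\prec(v)}$-orbits in the support of $G_v$. Put
\[
c(\rho)=\sum_va_v\cdot\#\{v\text{-pieces}\},\qquad \beta(\rho)=\prod_{v\text{ finite}}\ \prod_{v\text{-pieces }P}|P|^{1/q_v}.
\]
Let $\rho$ be tame. Each finite $G_v$ permutes the $v$-pieces freely, so we can restrict it to an invariant set with one point in each of them. With the active sets as labels, this gives a \emph{skeleton of $\rho$}. There are $\beta(\rho)$ of these, all of cost $c(\rho)$.

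A skeleton determines the actions of the finite vertex groups one after another. So it belongs to at most $\prod_{v\text{ infinite}}n_v!$ tame actions. Using this and (T3) we obtain
\begin{equation}\label{cost}
\sum_{\rho\text{ tame}}n^{-c(\rho)}\le4^{rn},\qquad c(\rho)\le\sum_x\kappa_\prec(A(x))\le\gamma n.
\end{equation}

\begin{prp}\label{rough}
We have $h_n=n^{\gamma n}e^{O(n)}$. There is $\xi>0$ such that, for all $\delta>0$, at most $r!\,4^{rn}n^{(\gamma-\xi\delta)n}$ tame actions have $\delta n$ or more points which are not tight.
\end{prp}

\begin{proof}
The first claim follows from \eqref{cost} and Propositions \ref{lower} and \ref{tame}. If $\delta n$ points are not tight, then for some order $\delta n/r!$ points have $\kappa_\prec(A(x))<\gamma$. As $\kappa_\prec$ takes finitely many values, the second claim follows from \eqref{cost} for that order.
\end{proof}

\subsection{The upper bound in Theorem \ref{B}}
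Assume $(*)$. By Propositions \ref{tame} and \ref{rough} it suffices to count tame actions $\rho$ in which all but $o(n)$ points are tight. By Lemma \ref{kappa}(d), the active sets of the tight points have an empirical distribution $\mu$ on the optimal collections. There are $n^{O(1)}$ possibilities for $\mu$.

For an admissible clique $K$, let $X_K$ be the union of the $\Gamma_K$-orbits at all of whose points $K$ is a component of $A(x)$. If a $\Gamma_K$-orbit consists of tight points and $K$ is a block at one of them, then it is a block at all of them. Together with (T1) for infinite $K$, this shows that $X_K$ differs in $o(n)$ points from the set of tight points with block $K$. So $|X_K|=\mu_Kn+o(n)$, and there are at most $e^{n\Ent(\mu)+o(n)}$ choices for the active sets and the $X_K$.

By (T2), a finite $\Gamma_K$ acts freely on $X_K$. So for every $K$ there are at most $(|X_K|/e)^{w(K)|X_K|}e^{o(n)}$ choices for the action of $\Gamma_K$ on $X_K$.

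Making each $\Gamma_K$ trivial on $X_K$ leaves a tame subaction $\rho^*$ which moves $o(n)$ points. As $\kappa_\prec$ is additive over components, $c(\rho^*)\le\gamma n-\sum_Kw(K)|X_K|$. Counting skeletons supported on $o(n)$ points, we find at most $e^{o(n)}n^{\gamma n-\sum w(K)|X_K|}$ possibilities for $\rho^*$. The product of the three bounds is $(n!)^\gamma e^{n\Phi(\mu)+o(n)}$. With Proposition \ref{lower} this gives $h_n=(n!)^\gamma\lambda_0^{n}e^{o(n)}$. \qed

\section{Existence of the limit}\label{limit}

We no longer assume $(*)$. By Proposition \ref{rough} the number
\[
f=\limsup_{n\to\infty}\frac1n\log\frac{h_n}{n^{\gamma n}}
\]
is finite. We prove that it is a limit, which gives Theorem \ref{A} for $h_n$ with $\lambda=e^{f+\gamma}$. Here and in that theorem, $\lambda^{n+o(n)}$ stands for $\lambda^ne^{o(n)}$, also when $\lambda=1$. Fix an order in which the infinite vertices come last. We write $o_\eta(1)$ for a quantity which tends to $0$ with $\eta$, uniformly for large $n$.

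\subsection{Bounding the sheets}

\begin{lem}\label{templates}
For an infinite set of degrees $N$ there are sets $\Omega_N$ of tame actions on $[N]$ such that:
\begin{enumerate}
\item[(a)] $\sum_{\rho\in\Omega_N}N^{-c(\rho)}\ge e^{fN-o(N)}$;
\item[(b)] uniformly on $\Omega_N$, all but $o(N)$ points are tight;
\item[(c)] for each $\eta>0$ there is $k$ such that, for large $N$ and all $\rho\in\Omega_N$, at most $\eta N$ points lie in sheets with more than $k$ points.
\end{enumerate}
\end{lem}

\begin{proof}
We start with $N^{\gamma N}e^{fN-o(N)}$ tame actions and treat the finite vertices $v$ in turn. Consider, for each $k$, the proportion of points lying in sheets of size $k$ of $v$-walls. By compactness we may pass to a subsequence and keep a fraction at least $1/N$ of the original actions, so that each of these proportions converges uniformly to a limit $p_k$. Let $k_N\to\infty$ so slowly that the sum of the proportions over $k\le k_N$ tends to $\sum_kp_k$. Delete the $v$-walls whose sheets have more than $k_N$ points. They have $m_v=o(N)$ sheets in total. Later deletions only shrink sheets, so (c) holds in the end.

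Suppose that $\rho_0$ leads to $\rho$. At each point $x$, order $A_{\rho_0}(x)$ by listing first $A_\rho(x)$ in the fixed order, and then the other vertices in the reverse order of their deletion. Apply (T3) to the pieces of $\rho$ and to the deleted sheets, and Lemma \ref{kappa}(a) to these orders. This gives
\[
c(\rho)+\sum_va_vm_v\le\gamma N.
\]
The deleted $v$-walls are determined by a free $G_v$-action on a set with one point in each sheet. There are at most $\binom N{m_v}N^{a_vm_v}$ of these. So $\rho$ comes from at most $e^{o(N)}N^{\gamma N-c(\rho)}$ actions $\rho_0$, and also from at most $N^{o(N)}$. By the second bound and Proposition \ref{rough}, we get (b) after discarding a vanishing fraction of the $\rho_0$. The first bound then gives (a).
\end{proof}

\subsection{Changing the degree}
The free product of the finite vertex groups acts on every skeleton. Let $F_R$ be the set of products of at most $R$ elements of these groups. The \emph{colour} of $x$ records $A(x)$ and the set of $v$ for which $\tau_v$ moves $x$. The \emph{$R$-pattern} $p_x$ assigns to $g\in F_R$ the colour of $gx$. The \emph{$R$-ball} of $x$ consists of $p_x$ and the set of pairs $g,g'\in F_R$ with $gx=g'x$.

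Consider the incidence graph between points and nontrivial orbits of the $\tau_v$. We call $x$ \emph{cyclic} if its neighbourhood of radius $2R$ in this graph contains a cycle. Otherwise its pattern determines its ball.

The \emph{profile} $\pi$ of a skeleton lists the number $N_p$ of points with each pattern $p$, and the number $N_{v,t}$ of nontrivial $\tau_v$-orbits in each isomorphism class $t$ of pattern-coloured $G_v$-sets. Let $Z(\pi)$ be the total mass of the skeletons with profile $\pi$.

\begin{lem}\label{scaling}
Fix $R\ge1$ and $\eta>0$.
\begin{enumerate}
\item[(a)] If $\pi$ is the profile of a skeleton on $[N]$, then for all integers $M\ge1$,
\[
\frac{\log Z(M\pi)}{MN}=\frac{\log Z(\pi)}N+O_R\Big(\frac{\log N}N\Big).
\]
\item[(b)] There is $\delta>0$ such that, for large $n$, the skeletons on $[n]$ with more than $\eta n$ cyclic points have total mass at most $n^{-\delta n}$.
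\end{enumerate}
\end{lem}

\begin{proof}
Assign patterns to the points with the prescribed multiplicities, and choose any $\tau_v$ with the prescribed orbit classes. The assigned patterns satisfy $p_{hx}(g)=p_x(gh)$ for $h\in G_v$ and $g\in F_{R-1}$. By induction on length they are the true patterns. So the number of skeletons with profile $M\pi$ is
\[
\frac{(MN)!}{\prod_p(MN_p)!}\ \prod_{v\text{ finite}}\frac{\prod_{p\text{ moved by }\tau_v}(MN_p)!}{\prod_t(MN_{v,t})!\,|\Aut t|^{MN_{v,t}}}.
\]
Multiply by their common mass and apply Stirling's formula. The terms in $M\log M$ cancel, since $\sum_tN_{v,t}=n_v/q_v$. This proves (a).

The incidence graph has bounded degree, so in (b) it contains at least $2\delta n$ disjoint cycles of bounded length, for some $\delta=\delta(R,\eta)$. A skeleton is described by its labels, a set of base points for the nontrivial orbits, and the $q_v-1$ other translates of each base point. The translates form a list of $\sum_{v\text{ finite}}a_vn_v$ elements of $[n]$. On each cycle choose an orbit, and take as its base point one of its two neighbours on the cycle. The other neighbour is determined by the remaining orbits and a word of bounded length. This saves $2\delta n$ entries at the price of a factor $e^{O_R(n)}$.
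\end{proof}

\subsection{From skeletons to actions}
We describe a random procedure which turns any skeleton $\tau$ on $[n]$ into an action of $\Gamma$. First replace every label which is not tight by a fixed optimal collection. From now on labels only shrink, so they stay flat.

We treat the finite vertices in increasing order. For each treated vertex $u$, the group $G_u$ will have support $\{x:u\in A(x)\}$ and will preserve the function $x\mapsto A(x)\cap\st(u)$. So when we reach $v$, the set $\{x:v\in A(x)\}$ is a union of $\Gamma_{\lk^\prec(v)}$-orbits, which we again call pieces. Isomorphisms of pieces are required to preserve $A(x)\cap\st(v)$. A \emph{corner} of a piece is a point at which $A(x)\cap\lk^\prec(v)$ is a clique.

By Lemma \ref{box} there is a constant $D\ge2$ such that the pieces with $k$ points and a corner fall into at most $D^k$ isomorphism classes. Put $\theta=1/(2\log D)$. There are three steps.
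\begin{enumerate}
\item \emph{Accept} a nontrivial $\tau_v$-orbit if its points lie in distinct pieces, these pointed pieces are isomorphic, and they contain no other point moved by $\tau_v$. We also call these pieces accepted. Extend $\tau_v$ to them by the unique pointed isomorphisms.
\item Among the other pieces, consider those with a corner and at most $\theta\log n$ points. In each class set aside fewer than $q_v$ of them, so that a multiple of $q_v$ remains. Call the remaining ones \emph{fresh}. Choose base points making the fresh pieces of each class isomorphic as pointed pieces. So far we follow a fixed rule. Now choose a uniformly random free $G_v$-action on the base points of each class, and extend it as in (1).
\item \emph{Drop} all other pieces: remove $v$ from the labels of their points.
\end{enumerate}
The new $G_v$-action commutes with $\Gamma_{\lk^\prec(v)}$. The required properties are preserved, since pieces are invariant under that group. Finally, each infinite $G_v$ acts on $\{x:v\in A(x)\}$ as a uniformly random single cycle; if this set is one point, we drop it. The output is an action $\rho$ whose active sets are the final labels. Given $\tau$, different choices give different outputs.

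\begin{lem}\label{repair}
Suppose that the fresh and dropped pieces cover at most $\eta n$ points. Then
\[
c(\rho)\ge\gamma n-O(\eta n/\log n+\sqrt n).
\]
If there are $m_v$ fresh $v$-pieces, step (2) offers at least $n^{a_vm_v}e^{-o_\eta(1)n}$ choices.
\end{lem}

\begin{proof}
By Lemma \ref{box}, every $v$-piece $P$ satisfies $\sum_{x\in P}\omega(A(x)\cap\lk^\prec(v))\le1$. Hence $c(\rho)\ge\sum_x\kappa(A(x))$ for the final labels. When all labels are tight this sum equals $\gamma n$. By Lemma \ref{kappa}(c), dropping a piece decreases it by at most $1$, and not at all if the piece has no corner. For each $v$, at most $\eta n/(\theta\log n)$ pieces are dropped for being too large, and $O(\sqrt n)$ are set aside. This proves the first claim.

Let $m_T$ be the number of fresh pieces in the class $T$, and $|T|$ their size. By \eqref{free} the number of choices is at least
\[
n^{a_vm_v}\exp\Big(-\sum_Tm_T\log(en/m_T)\Big).
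\]
We have $m\log(en/m)\le m\log(1/p)+pn$ for every $p>0$. Take $p=\eta(2D)^{-|T|}$. As $\sum_Tm_T|T|\le\eta n$, the sum is at most $\eta n\log(2eD/\eta)$.
\end{proof}

Next we show that the procedure copies most of a given action. Let $\tau$ be a skeleton of a tame action $\rho$. For finite $v\in A(x)$, let $Q_v(x)$ be the union of the $G_v$-translates of the $v$-piece of $x$. We call $x$ \emph{$R$-stable} if it is tight and the following holds for every finite $v\in A(x)$. We have $Q_v(x)\subset F_Rx$; and whenever a point $x'$ of another skeleton has the same $R$-ball, every run of the procedure accepts the $v$-piece of $x'$, and $gx\mapsto gx'$ maps $Q_v(x)$ onto $Q_v(x')$ equivariantly for $G_v\times\Gamma_{\lk^\prec(v)}$.

\begin{lem}\label{stable}
For every $\eta>0$ there is $R$ such that, for large $N$, in every skeleton of every $\rho\in\Omega_N$ all but $\eta N$ points are $R$-stable.
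\end{lem}

\begin{proof}
We impose the conditions one vertex at a time, starting with tightness and $R=1$. Suppose that $|Q_v(x)|\le k$ and that all points of $Q_v(x)$ satisfy the conditions before $v$ with radius $R$. Let $x'$ have the same $(k+1)R$-ball as $x$. On $Q_v(x)$, each step by an element of an earlier adjacent vertex group is given by an element of $F_R$, and the procedure reproduces that step near $x'$. So when it reaches $v$ it finds a copy of the pieces in $Q_v(x)$, with the same labels and the same $\tau_v$-orbit, and it accepts this orbit.

Thus the condition for $v$ multiplies the number of exceptional points by at most $k$, and adds the points with $|Q_v(x)|>k$. Use Lemma \ref{templates}(c) to choose the values of $k$, from the last finite vertex to the first, so that the added points lead to at most $\eta N/2$ exceptions in the end. The points which are not tight lead to $o(N)$ more.
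\end{proof}

\subsection{Conclusion}
Fix $\eta$, take $R$ from Lemma \ref{stable}, and then fix a large $N$. Note that $\log\beta(\rho)$ is a sum over the points of terms in $[0,r]$, each depending only on the sizes of the pieces containing that point. After passing to a subset of $\Omega_N$, we may assume that $\log\beta(\rho)\in[bN,bN+1]$ for some $b$.

By Lemma \ref{templates}(a), the skeletons of the actions in $\Omega_N$ have total mass at least $e^{(f+b)N-o(N)}$. There are only $N^{O_R(1)}$ profiles. By Lemma \ref{scaling}(b), one of these skeletons, $\tau$, has at most $\eta N$ cyclic points and a profile $\pi$ with $Z(\pi)\ge e^{(f+b-\eta)N}$.

Let $n=MN$ with $M$ large. Let $\mathcal T$ be the set of skeletons with profile $M\pi$ and at most $\eta n$ cyclic points. Lemma \ref{scaling} gives
\begin{equation}\label{mass}
\sum_{\tau'\in\mathcal T}W(\tau')\ge e^{(f+b-3\eta)n}.
\end{equation}

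For $\tau'\in\mathcal T$ choose an $M$-to-one map to $\tau$ which preserves patterns. Outside a set $E$ of at most $3\eta n$ points, every point has the same $R$-ball as its image, and this image is $R$-stable. Run the procedure on $\tau'$, with output $\rho'$. All changed labels, fresh or dropped pieces, and unaccepted orbits lie in $E$. The pieces through a point outside $E$ have the same sizes as those through its image. Hence $\log\beta(\rho')\le(b+O(\eta))n$.

Let $d_v$ be the number of points in unaccepted nontrivial $\tau_v'$-orbits. For finite $v$ the action $\rho'$ has $n_v-d_v+m_v$ pieces, and for infinite $v$ the support has $n_v+O(\eta n)$ points. By Lemma \ref{repair} and Stirling's formula,
\begin{align*}
W(\tau')\,\mathbb P(\tau'\text{ yields }\rho')&\le n^{-c(\rho')-\sum a_vd_v}\,e^{o_\eta(1)n}\\
&\le n^{-\gamma n-\sum a_vd_v}\,e^{o_\eta(1)n}.
\end{align*}

Now fix $\rho'$ and the $d_v$, and count the possible $\tau'$. There are $e^{o_\eta(1)n}$ choices for $E$, the original labels on it, and its subsets covered by fresh pieces and by unaccepted orbits. There are at most $n^{\sum a_vd_v}$ choices for the actions on the latter, and at most $\beta(\rho')$ for the accepted orbits. Summing over $\tau'$, the $d_v$ and $\rho'$, we get
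\[
\sum_{\tau'\in\mathcal T}W(\tau')\le h_n\,n^{-\gamma n}e^{(b+o_\eta(1))n}.
\]
With \eqref{mass} this gives $h_n\ge n^{\gamma n}e^{(f-o_\eta(1))n}$ for all large multiples $n$ of $N$. Since $h_n$ is nondecreasing, the same holds for all large $n$. Letting $\eta\to0$ shows that $f$ is a limit. \qed

\section{Transitive actions}\label{transitive}

Assume that $\gamma>1$. To finish the proof of Theorem \ref{A} we must show that $t_n(\Gamma)\ge h_ne^{-o(n)}$. We first find many transitive actions of a slightly smaller degree, and then enlarge them.

\subsection{Large orbits}
Fix a small $\eta$ and let $n'=\lfloor(1-\eta)n\rfloor$. By Section \ref{limit}, the number of actions on $[n']$ with an invariant set of size $k$ is at most
\[
\binom{n'}kh_kh_{n'-k}=h_{n'}\binom{n'}k^{1-\gamma}e^{o(n)}.
\]
So all but an exponentially small fraction have an orbit with at least $(1-\eta)n'$ points. By Propositions \ref{tame} and \ref{rough}, for some $k\in[(1-\eta)n',n']$ there are at least $h_ke^{-o(n)}$ transitive tame actions $X$ on $[k]$ which have a tight point and whose sheets have at most $L$ points.

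Write $\cG$ as a join of graphs with connected complements. A tight set meeting two factors would be elementary, and would have $\kappa\le1<\gamma$. So in each $X$ all factors but one fix a point. Being normal, they act trivially. We may therefore work inside one factor, which contains an optimal collection $C$ by Lemma \ref{kappa}(a). From now on the complement of $\cG$ is connected.

\subsection{The filling}
Let $q\ge1$ bound the orders of the finite vertex groups. The collection $C$ has at least two blocks. We claim that, for some block $K$ and all large $j$, there are at least $(j!)^\gamma e^{-O(j)}$ transitive actions $Y$ of $\Gamma_C$ on $[j]$ in which $\Gamma_K$ fixes $q$ points.

If some block is infinite, let it act as a $j$-cycle and take $K$ to be another block. Otherwise we use two results of M\"uller. First, $t_j\sim h_j$ for a free product of at least two nontrivial finite groups other than $\ZZ/2*\ZZ/2$ \cite{Mul1}. Second, $h_j(G)/h_{j-1}(G)\sim j^{1-1/|G|}$ for a finite group $G$, by the asymptotic formula of \cite{Mul2}. So the number of fixed points of a random action of $G$ has mean $\sim j^{1/|G|}$ and second moment $\sim j^{2/|G|}$, and it tends to infinity in probability. This proves the claim. We view $Y$ as an action of $\Gamma$ through the retraction, and fix $u\in K$.

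\subsection{Gluing}
Call a $\Gamma_{\lk(v)}$-orbit $O$ \emph{open for $v$} if $G_v$ fixes it pointwise. Given such an orbit, we can add new copies of $O$ so as to form $O\times Q$, where $Q$ is a fixed finite transitive $G_v$-set with at least two points. We let the vertex groups outside $\st(v)$ fix the new points. The result is an action of $\Gamma$. If $v'\notin\st(v)$, the $\Gamma_{\lk(v')}$-orbit of a new point lies in its copy of $O$ and is open for $v'$.

Repeat this along a fixed walk $v=v_1,\dots,v_l=u$ in the complement of $\cG$ which visits every vertex. The points created at step $i$ have active set contained in $\{v_i\}\cup(\lk(v_1)\cap\dots\cap\lk(v_i))$. So after adding $O(|O|)$ points we obtain a \emph{tip}: a point with active set $\{u\}$ in the same $\Gamma$-orbit as $O$.

If $X$ has a wall with finite label $v$, delete it. Its sheets become open for $v$, and every orbit of the new action contains one of them. If there is no such wall, insert a new point into a nontrivial cycle of an infinite vertex group. This point is open for any non-neighbour of that vertex. In both cases we can add $O(L)$ points and obtain at most $q$ tips, with at least one in each orbit.

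Identify the tips with distinct $\Gamma_K$-fixed points of an action $Y$, whose degree $j$ is chosen to make the total $n$. We have $\eta n/2\le j\le3\eta n$. As $\st(u)$ is disjoint from $C\setminus K$, the result is an action of $\Gamma$, and it is transitive. If we number the points of $X$ first and those of $Y$ last, it determines $X$ and $Y$ up to $e^{o(n)}$ choices. Hence
\[
t_n(\Gamma)\ge h_k\,(j!)^\gamma e^{-O(j)-o(n)}\ge h_n\,e^{-o_\eta(1)n}.
\]
Letting $\eta\to0$ proves Theorem \ref{A}. \qed

\appendix

\section{Actions with elementary active sets}

\begin{lem}\label{box}
Let $B$ be a set of finite vertices, and let $P$ be a finite transitive $\Gamma_B$-set in which every $A(x)$ is elementary. Then $\sum_{x\in P}\omega(A(x))\le1$. Up to isomorphism, at most $e^{O(k)}$ such sets have $k$ points and a corner, that is, a point whose active set is a clique.
\end{lem}

\begin{proof}
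We may assume that there is a corner $x_0$, with $A(x_0)=\{v_1,\dots,v_t\}$. Call the single vertices and pairs of which $A(x)$ is the join the \emph{directions} at $x$. Moving $x$ by an element of $G_v$, with $v\in A(x)$, preserves $A(x)\cap\st(v)$. So it can change only the direction containing $v$.

We define axes $I_1,\dots,I_t$. If $q_{v_i}>2$, let $I_i=G_{v_i}x_0$, with the single label $v_i$. If $q_{v_i}=2$, leave $x_0$ by the involution of $G_{v_i}$. Whenever we arrive by $v$ at a point with a direction $\{v,v'\}$, leave by $v'$. This rule is reversible and $P$ is finite, so the walk stops at a point where the direction is a single vertex. Let $I_i$ be the abstract path whose edges are labelled by the steps of this walk. Consecutive labels are distinct and nonadjacent, so $I_i$ is a $\Gamma_B$-set.

For $i\ne j$, every label of $I_i$ is adjacent to every label of $I_j$. Indeed, suppose this is known for the first $l$ steps of $I_i$ and the first $l'$ steps of $I_j$. These steps can then be made in either order. The point reached has, as two distinct directions, the one found after $l$ steps on $I_i$ and the one found after $l'$ steps on $I_j$. These directions contain the next labels, which are therefore adjacent, and the claim follows by induction.

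Consequently, following the axes from $x_0$ defines an equivariant map $I_1\times\dots\times I_t\to P$ which preserves active sets. It is onto, by transitivity. The product has at most $\prod_iq_{v_i}$ corners, and $\omega$ equals $\prod_iq_{v_i}^{-1}$ at each of them and vanishes elsewhere. This proves the inequality.

The fibre over $x_0$ consists of corners. So it has bounded size, and there are boundedly many possibilities for it. Together with the axes it determines $P$. If $|P|=k$, the product has $O(k)$ points, so there are $e^{O(k)}$ possibilities for the axes.
\end{proof}

\end{document}
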